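\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\GG}{{\mathcal G}}
\newcommand{\nn}{{\mathfrak n}}
\newcommand{\red}{{\rm red}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\hgt}{ht}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remarks}[lemma]{Remarks}
\newtheorem{examples}[lemma]{Examples}
\newtheorem{notations}[lemma]{Notations}
\numberwithin{equation}{section}

\begin{document}

\title[Lattices with cyclic quasiunipotent monodromy]
{The automorphism group of a $\Z$-lattice with cyclic quasiunipotent monodromy}
\author{Claude}
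\date{Autonomous unpublished manuscript}


\begin{abstract}
A product $f$ of cyclotomic polynomials, with arbitrary multiplicities,
determines a $\Z$-lattice with a cyclic automorphism $h$ whose characteristic
polynomial is $f$. For squarefree $f$, Hertling decided when $\pm h^k$ are the
only automorphisms of this pair with eigenvalues in $S^1$. Here the group of
these automorphisms is determined for every $f$, and so is the subgroup which
respects an invariant bilinear form. The odd part of the torsion is read off
from a graph. The $2$-part involves a binary code, and every linear binary code
which contains the all-ones vector occurs. The multiplicities enter through an
exact formula for the integral powers of the semisimple part of $h$. As a
consequence, Hertling's criterion is extended to monodromies of infinite order.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and main results}\label{c1}

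\noindent
Sublattices of Milnor lattices of isolated hypersurface singularities lead to
triples $(H,h,S)$ of the following kind (see \cite{He11}, \cite{He18}).

$H$ is a $\Z$-lattice of rank $n\geq 1$. The {\it monodromy} $h$ is a
quasiunipotent automorphism of $H$. It is {\it cyclic}, that is,
$v,h(v),\dots,h^{n-1}(v)$ is a $\Z$-basis of $H$ for some $v$. Its
characteristic polynomial is
\begin{equation}\label{1.1}
f=\prod_{m\in M}\Phi_m^{\psi(m)},\qquad \psi(m)\geq 1,
\end{equation}
for a finite set $M\subset\Z_{\geq 1}$. So $h$ has one Jordan block of size
$\psi(m)$ for each root of unity of order $m\in M$. The bilinear form $S$ is
$h$-invariant, and it is nondegenerate on the sum of the generalized
eigenspaces with eigenvalues $\neq\pm 1$.

The pair $(H,h)$ is isomorphic to the ring $R:=\Z[x]/(f)$ with multiplication
by $x$. An endomorphism which commutes with $h$ is determined by the image of
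$v$, so these endomorphisms form the ring $R$. Each $u\in R$ has an
{\it eigenvalue function} $\lambda\mapsto u(\lambda)$ on the set of zeros of
$f$. Define
\begin{equation}\label{1.2}
\Gamma(f):=\{u\in\Aut(H,h)\,|\, u\textup{ has finite order}\}.
\end{equation}

Suppose that all $\psi(m)$ are $1$. Then $\Aut(H,h,S)=\Gamma(f)$, and this is
the group of automorphisms with eigenvalues in $S^1$. The main theorem of
Hertling's paper \cite[Theorem 1.2]{He18} lists the sets $M$ for which this
group is $\{\pm h^k\,|\,k\in\Z\}$. It does not give the group for the other
sets $M$, and it does not allow multiple eigenvalues. The theorems \ref{t1.2}
and \ref{t1.3} remove both restrictions. They use the following definition, of
which part (a) is taken from \cite{He18}.

\begin{definition}\label{t1.1}
Let $f$ be as in \eqref{1.1}, and let $p$ be a prime number. Write $l(m,p)$
for the exponent of $p$ in $m$, and $l(C,p):=\max_{m\in C}l(m,p)$ for
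$C\subset M$.

\medskip
(a) A {\it $p$-chain} is a nonempty set
$\gamma=M\cap\{a,pa,p^2a,\dots\}$ with $p\nmid a$. Any two consecutive
elements of $\gamma$ are joined by a {\it $p$-edge}. The one which contains
$\max\gamma$ is a {\it highest} $p$-edge. The graph $\GG(M)$ has the vertex
set $M$ and the $p$-edges for all $p$. The components which remain after
deleting the $p$-edges are the {\it $p$-planes}. A $p$-plane is {\it highest}
if each of its vertices is the maximum of its $p$-chain.

\medskip
(b) For a $p$-chain $\gamma$ as in (a) put
$$K:=\{k\geq 0\,|\,p^ka\in M\},\qquad
\beta:=\sum_{k\in K}(\psi(p^ka)-1)\,\varphi(p^k).$$
If $\beta=0$, define $\nu(\gamma,p):=0$. If $\beta>0$, let $w\geq 0$ be the
least integer with
$$\sum_{0\leq k\leq w,\ k\notin K}\varphi(p^k)\geq\beta,$$
let $t:=|\{k\in K\,|\,k>w\}|$, and define
\begin{equation}\label{1.3}
\nu(\gamma,p):=\begin{cases}\max K&\textup{if }t=0,\\
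w+t-1&\textup{if }t\geq 1.\end{cases}
\end{equation}
The $p$-chain $\gamma$ is {\it rigid} if $\nu(\gamma,p)=l(\gamma,p)$.

\medskip
(c) A {\it $p$-node} is a pair $N=(l,C)$, where $l\geq 1$ and $C$ is a
component of the subgraph of $\GG(M)$ induced on
$\{m\in M\,|\, l(m,p)\geq l\}$. Its {\it height} is $\hgt N:=l(C,p)-l+1$. It
is {\it free} if every $p$-chain $\gamma$ which meets $C$ satisfies
$$l>\nu(\gamma,p)\quad\textup{for }p\geq 3,\qquad\qquad
l>\nu(\gamma,2)+1\quad\textup{for }p=2.$$
Let $\lambda_p$ denote the $p$-primary part of a root of unity $\lambda$.
Define a function $u_N$ on the zeros of $f$ by
$$u_N(\lambda):=\lambda_p^{\,p^{l-1}}\ \textup{ if }\ord\lambda\in C,\qquad
u_N(\lambda):=1\ \textup{ otherwise}.$$

(d) The graph $\GG^*(f)$ is obtained from $\GG(M)$ by deleting the highest
$2$-edges of the $2$-chains which are not rigid.

Let $z$ be a map from the set of $2$-nodes to $\F_2$, and let $m\in M$. If $m$
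is the maximum of its $2$-chain, put $z^+(m):=0$. Otherwise put
$z^+(m):=z(N)$, where $N=(l(m,2)+1,C)$ is the $2$-node such that $C$ contains
the larger elements of that chain. The {\it code} $Z$ is the $\F_2$-vector
space of the maps $z$ which vanish on the nodes which are not free and which
satisfy, for each cycle in $\GG^*(f)$,
\begin{equation}\label{1.4}
\sum_{2\textup{-edges }(m_1,m_2)\textup{ of the cycle}}
\bigl(z^+(m_1)+z^+(m_2)\bigr)=0.
\end{equation}
For $i\geq 0$ put $Z_i:=\{z\in Z\,|\,z(N)=0\textup{ if }\hgt N>i\}$.
\end{definition}

The group $\Gamma(f)$ is finite and abelian. Let $\Gamma(f)_p$ be its Sylow
$p$-subgroup. For $i\geq 1$ let $\rk(p^i)$ be the number of factors of order
$\geq p^i$ in a decomposition of $\Gamma(f)_p$ into cyclic groups. These
numbers determine $\Gamma(f)$ up to isomorphism. The first main result gives
them, and it gives all elements of the group.

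\begin{theorem}\label{t1.2}
Let $f$ be any polynomial as in \eqref{1.1}.

\medskip
(a) An element of $\Gamma(f)$ is determined by its eigenvalue function. A
function $u$ on the zeros of $f$ occurs if and only if for each prime number
$p$ and each $p$-chain $\gamma$ there are $\varepsilon\in\{\pm 1\}$ and
$k\in p^{\nu(\gamma,p)}\Z$ with
\begin{equation}\label{1.5}
u(\lambda)=\varepsilon\lambda^k\qquad
\textup{for all }\lambda\textup{ with }\ord\lambda\in\gamma.
\end{equation}

(b) Let $p\geq 3$. The products $\prod_N u_N^{z(N)}$ over the free $p$-nodes,
with $0\leq z(N)<p$, are pairwise different, and they are the elements of
$\Gamma(f)_p$. One has
\begin{equation}\label{1.6}
\rk(p^i)=\textup{the number of free $p$-nodes of height }i.
\end{equation}

(c) The elements of $\Gamma(f)$ with $u^2=1$ are the functions
$\lambda\mapsto(-1)^{s(\ord\lambda)}$ where $s:M\to\F_2$ is constant on the
components of $\GG^*(f)$. The squares in $\Gamma(f)_2$ are the products
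$\prod_N u_N^{z(N)}$ with $z\in Z$, the exponents being read in $\{0,1\}$.
One has
\begin{align}
\rk(2)&=\textup{the number of components of }\GG^*(f),\label{1.7}\\
\rk(2^{i+1})&=\dim Z_i-\dim Z_{i-1}\qquad\textup{for }i\geq 1.\label{1.8}
\end{align}
\end{theorem}

Put $f_\red:=\prod_{m\in M}\Phi_m$. For $m\in M\cap\{1,2\}$ let $\rho(m)$ be
the rank of $S$ on the generalized eigenspace for the zero of $\Phi_m$. Define
\begin{equation}\label{1.9}
r:=\sum_{\substack{m\in M\\ m\geq 3}}\frac{\varphi(m)}{2}(\psi(m)-1)
+\sum_{\substack{m\in M\\ m\leq 2}}
\Bigl(\psi(m)-\max\bigl(1,\lceil\rho(m)/2\rceil\bigr)\Bigr).
\end{equation}

\begin{theorem}\label{t1.3}
Let $(H,h,S)$ be a triple as above.

\medskip
(a) The torsion subgroup of $\Aut(H,h,S)$ is $\Gamma(f)$, and
$$\Aut(H,h,S)\cong\Z^r\times\Gamma(f).$$
The group of all automorphisms of $(H,h)$ with eigenvalues in $S^1$ is
isomorphic to $\Z^{n-\deg f_\red}\times\Gamma(f)$.

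\medskip
(b) Reduction modulo $f_\red$ gives an exact sequence
$$1\to\Z^r\to\Aut(H,h,S)\to\Gamma(f_\red)\to 1.$$

(c) Suppose that $h$ has infinite order. Then
$\Aut(H,h,S)=\{\pm h^k\,|\,k\in\Z\}$ if and only if the following three
conditions hold.
\begin{enumerate}
\item[(i)] Exactly one $m_0\in M$ has $\psi(m_0)\geq 2$. Either
$m_0\in\{1,2,3,4,6\}$ and $\psi(m_0)=2$, or $m_0\in\{1,2\}$ and
$\psi(m_0)=\rho(m_0)=3$.
\item[(ii)] $\GG^*(f)$ is connected.
\item[(iii)] For each prime number $p\geq 3$, each highest $p$-plane $C$ with
$l(C,p)\geq 1$ meets a rigid $p$-chain.
\end{enumerate}
\end{theorem}

Theorem \ref{t1.2} is proved in the sections \ref{c4} and \ref{c5}, and
theorem \ref{t1.3} in section \ref{c7}.

\begin{remarks}\label{t1.4}
(i) If $\beta>0$ in definition \ref{t1.1} (b), then $w\notin K$, and
$t\geq 1$ implies $w+t-1<\max K$. So always
$0\leq\nu(\gamma,p)\leq l(\gamma,p)$. A $p$-chain with $l:=l(\gamma,p)\geq 1$
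is rigid if and only if $\beta>0$ and $w>l$. Because of
$\sum_{k=0}^l\varphi(p^k)=p^l$, this is equivalent to
\begin{equation}\label{1.10}
\sum_{k\in K}\psi(p^ka)\,\varphi(p^k)>p^l.
\end{equation}

(ii) The $p$-nodes of height $1$ are the pairs $(l(C,p),C)$ where $C$ is a
highest $p$-plane with $l(C,p)\geq 1$. For $p\geq 3$ such a node is free if
and only if $C$ meets no rigid $p$-chain.

\medskip
(iii) Let $f$ be squarefree. Then all $\nu(\gamma,p)$ are $0$. The conditions
in \cite{He18} for a connected graph $\GG(M)$ are $(T_p)$ for $p\geq 3$, which
asks for a single highest $p$-plane, and $(S_2)$, which allows at most two
components of $\GG^*(f)$. By \eqref{1.6} and \eqref{1.7} they mean
$\rk(p)\leq 1$ and $\rk(2)\leq 2$.

\medskip
(iv) The linear algebra in \eqref{1.8} cannot be avoided. Theorem \ref{t6.1}
shows that every linear binary code which contains the all-ones vector occurs
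as $Z$, even for squarefree $f$.

\medskip
(v) Lattices which are not cyclic are not treated here. For them the group is
not determined by $f$. For example, $\Gamma(\Phi_1\Phi_3)$ has order $6$, but
$\Z[x]/(\Phi_1)\oplus\Z[x]/(\Phi_3)$ has $12$ automorphisms which commute with
$x$.
\end{remarks}

\begin{examples}\label{t1.5}
(i) Let $f$ be squarefree with $M=\{24,20,6,5,4,3,2\}$. In
\cite[Examples 1.4 (iv)]{He18} it is observed that $\Gamma(f)$ is larger than
$\{\pm h^k\}$. The graph $\GG^*(f)$ has no cycle, and its components are
$\{24\}$, $\{20,4\}$, $\{6,3,2\}$ and $\{5\}$. The free $2$-nodes
$(2,\{24\})$, $(3,\{24\})$ and $(2,\{20,4\})$ have the heights $2$, $1$ and
$1$. There is one $3$-node and one $5$-node. Therefore
$$\Gamma(f)\cong\Z/8\times\Z/4\times(\Z/2)^2\times\Z/3\times\Z/5,$$
and $\{\pm h^k\}$ has index $8$.

\medskip
(ii) Let $f$ be squarefree with $M=\{20,12,10,6,5,3,2,1\}$. Then $\GG^*(f)$
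consists of the vertices $20$ and $12$ and the cycle $6,3,1,5,10,2$. Condition
\eqref{1.4} says that $z$ takes the same value on the two free $2$-nodes. So
$\Gamma(f)_2\cong\Z/4\times(\Z/2)^2$. Removing $2$ from $M$ opens the cycle
and gives $(\Z/4)^2\times\Z/2$.

\medskip
(iii) For $f=(x-1)^2\Phi_9$ one has $\nu(\{1,9\},3)=1$ and
$\Gamma(f)\cong\Z/6$. An element of order $3$ is $x^3-(x-1)\Phi_9$.

\medskip
(iv) For $f=(x-1)^e\Phi_{27}\Phi_{81}$ the group $\Gamma(f)_3$ is cyclic. Its
order is $81$ for $e=1$, $9$ for $e\in\{2,3\}$, $3$ for $4\leq e\leq 9$, and
$1$ for $e\geq 10$.

\medskip
(v) Let $f=(x^{a_1}-1)(x^{a_2}-1)(x^{a_3}-1)/(x-1)$ with pairwise coprime
$a_i\geq 2$. For each prime divisor $p$ of $a_1a_2a_3$, the $p$-chain through
$1$ is rigid by \eqref{1.10}, and it meets each $p$-plane $C$ with
$l(C,p)\geq 1$. Each $m\in M$ is connected to $2^{l(m,2)}$ by edges for odd
prime numbers. So theorem \ref{t1.3} (c) gives $\Aut(H,h,S)=\{\pm h^k\}$.
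\end{examples}

The case $f=x^n-1$ goes back to Higman \cite{Hi40}. Sufficient conditions for
$\Gamma(f)=\{\pm h^k\}$ were found in \cite{He98} and
\cite[Lemma 8.2]{He11}, before the criterion in \cite{He18}. Hertling and Mase
\cite{HM21} showed that this criterion holds for the sets $M$ which come from
quasihomogeneous singularities. Del Corso \cite{DC19} used the rings
$\Z[x]/(f_\red)$ for Fuchs' problem on unit groups. She showed that they split
into the rings $\Z[x]/(\Phi_m)$ exactly when $\GG(M)$ has no edges.

Lenstra and Silverberg \cite{LS15} gave a polynomial time algorithm which
finds the roots of unity in any order, so in particular $\Gamma(f)$ for each
single $f$. They treat each Sylow $p$-subgroup separately, with the components
of a graph for the primes $\neq p$ and with a computation in finite rings at
$p$. The same division of the problem is used in section \ref{c5}. The new
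points here are the closed formula \eqref{1.3} at $p$, the resulting structure
of the group, and theorem \ref{t1.3}.

\medskip
Section \ref{c2} decides when a product of the polynomials $\Phi_{p^k}$
divides a squarefree one modulo a power of $p$. Section \ref{c3} derives from
this the meaning of $\nu(\gamma,p)$. Section \ref{c4} proves part (a) of
theorem \ref{t1.2}, and section \ref{c5} proves the parts (b) and (c). Section
\ref{c6} realizes the binary codes. Section \ref{c7} treats the bilinear form.

\begin{notations}\label{t1.6}
$\Z_{(p)}$ is the localization of $\Z$ at $p$, and $\Z_p$ is the ring of
$p$-adic integers. We write $R_\Q:=\Q[x]/(f)$ and
$R_{(p)}:=\Z_{(p)}[x]/(f)$. For a $p$-chain $\gamma$ we put
$f_\gamma:=\prod_{m\in\gamma}\Phi_m^{\psi(m)}$.

The following standard facts are used (see \cite{Wa82}). For $p\nmid a$ one
has $\Phi_{p^ka}\equiv\Phi_a^{\varphi(p^k)}\bmod p$. The roots of unity in
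$\Q(\lambda)$, for a root of unity $\lambda$, are the numbers $\pm\lambda^k$.
An algebraic integer all of whose conjugates lie in $S^1$ is a root of unity
(Kronecker).
\end{notations}

\section{Divisibility of cyclotomic products modulo prime powers}\label{c2}

\noindent
In this section and the next one, $p$ is a fixed prime number, and ideals are
taken in $\Z_{(p)}[y]$. Put $\phi_k:=\Phi_{p^k}(y)$, $d_k:=\varphi(p^k)$ and
$\tau:=y-1$. Then $\phi_0=\tau$, $\phi_k(1)=p$ for $k\geq 1$, and
\begin{equation}\label{2.1}
\phi_k\equiv\tau^{d_k}\bmod p,\qquad d_0+\dots+d_k=p^k\leq d_{k+1}.
\end{equation}
The $d_k$ increase strictly, except that $d_0=d_1$ for $p=2$.

Let $B$ be a product of polynomials $\phi_k$, with repetitions allowed, of
degree $\beta\geq 1$. The ring $\Z_{(p)}[y]/(B)$ is a free $\Z_{(p)}$-module.
By \eqref{2.1} it is local with maximal ideal $(p,\tau)$. The first lemma is a
variant of \cite[Lemma 3.2]{He18} with multiplicities.

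\begin{lemma}\label{t2.1}
If $\phi_k\nmid B$ and $d_k\geq\beta$, then $\phi_k$ is $p$ times a unit in
$\Z_{(p)}[y]/(B)$.
\end{lemma}

\noindent{\bf Proof:}
By \eqref{2.1}, $\phi_k-\tau^{d_k-\beta}B=pg$ with $g\in\Z[y]$. We have to
show $p\nmid g(1)$. If $d_k>\beta$, then $k\geq 1$ and $pg(1)=p$.

Let $d_k=\beta$, so that $pg(1)=\phi_k(1)-B(1)$. If $B$ has at least two
factors, then $k\geq 1$ and $p^2\mid B(1)$, so $g(1)\equiv 1\bmod p$. If
$B=\phi_j$, then $d_j=d_k$ and $j\neq k$. This forces $p=2$ and
$\{j,k\}=\{0,1\}$, so $g(1)=\pm 1$.
\hfill$\Box$

\begin{theorem}\label{t2.2}
Let $A=\phi_{k_1}\cdots\phi_{k_s}$ with $s\geq 0$ and $k_1<\dots<k_s$ have no
factor in common with $B$. The largest $c\geq 0$ with $A\in(B,p^c)$ is
\begin{equation}\label{2.2}
|\{i\in\{1,\dots,s\}\,|\,d_{k_1}+\dots+d_{k_i}\geq\beta\}|.
\end{equation}
\end{theorem}

\noindent{\bf Proof:}
We use induction on $s$. Modulo $p$, the polynomials $A$ and $B$ are
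$\tau^{\deg A}$ and $\tau^\beta$. So $A\in(B,p)$ if and only if
$\deg A\geq\beta$. This settles the case $\deg A<\beta$, which includes $s=0$.

Let $\deg A\geq\beta$, and write $j:=k_s$ and $A=\phi_jA'$. If
$d_j\geq\beta$, then $A$ is $pA'$ times a unit modulo $B$, by lemma
\ref{t2.1}. So $c$ and the number \eqref{2.2} are both larger by $1$ for $A$
than for $A'$, and the induction hypothesis applies.

It remains to treat $d_j<\beta\leq\deg A$. Here $j\geq 1$ and
$\deg A'\leq p^{j-1}\leq d_j<\beta$. So the number \eqref{2.2} is $1$, and we
have to show $A\notin(B,p^2)$.

Write $\phi_k=\tau^{d_k}+pg_k$ with $g_k\in\Z[\tau]$. Then $g_0=0$, and $g_k$
has constant term $1$ for $k\geq 1$. In the ring
$(\Z/p^2)[\tau,\tau^{-1}]$ each $\phi_k=\tau^{d_k}(1+pg_k\tau^{-d_k})$ is a
unit. With $A/B=\prod_k\phi_k^{n_k}$ we get in this ring
\begin{equation}\label{2.3}
A/B=\tau^{\deg A-\beta}\Bigl(1+p\sum_{k\geq 1}n_kg_k\tau^{-d_k}\Bigr).
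\end{equation}
Let $i\geq j$ be the largest index with $n_i\neq 0$. If $i=j$, then $n_i=1$.
If $i>j$, then $\phi_i\mid B$ and $p^j\leq d_i\leq\beta\leq\deg A\leq p^j$, so
$B=\phi_i$ and $n_i=-1$. In both cases the coefficient of
$\tau^{\deg A-\beta-d_i}$ in \eqref{2.3} is $\pm p\neq 0$. The exponent is
negative, because $\deg A-\beta<\deg A-\deg A'=d_j\leq d_i$. So $A/B$ is not
in $(\Z/p^2)[\tau]$, and $A\notin(B,p^2)$.
\hfill$\Box$

\section{Integral powers of the semisimple part}\label{c3}

\noindent
Over $\Q$ the multiplicities have no influence on the elements of finite
order. This is well known, and the next lemma records it.

\begin{lemma}\label{t3.1}
Taking the eigenvalue function maps the elements of finite order of $R_\Q^*$
bijectively to the functions of the form
$\lambda\mapsto\varepsilon_m\lambda^{k_m}$, where $m=\ord\lambda$,
$\varepsilon_m\in\{\pm 1\}$ and $k_m\in\Z$.
\end{lemma}

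\noindent{\bf Proof:}
The function of an element of finite order has this form, as the roots of
unity in $\Q(\lambda)$ are the $\pm\lambda^k$. An element with the function
$1$ is unipotent. If it has finite order, its logarithm vanishes, so it is
$1$. Conversely, a function of the given form belongs to some $g\in R_\Q$, by
the Chinese remainder theorem. Some power $g^j$ with $j\geq 1$ is unipotent.
Then $g\exp(-\frac1j\log g^j)$ has finite order and the same function.
\hfill$\Box$

\bigskip
The element of finite order with the function $\lambda\mapsto\lambda$ is the
semisimple part $x_s$ of $x$.

Now consider a polynomial $P=\prod_{k\in K}\phi_k^{e_k}$ with $K$ finite and
nonempty and $e_k\geq 1$. Put $\Lambda:=\Z_{(p)}[y]/(P)$, and let
$\sigma\in\Q[y]/(P)$ be the semisimple part of $y$. Let $\beta,w,t$ and $\nu$
be the numbers in definition \ref{t1.1} (b) for the $p$-chain
$\{p^k\,|\,k\in K\}$ with the multiplicities $e_k$.

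\begin{theorem}\label{t3.2}
One has $\{j\in\Z\,|\,\sigma^j\in\Lambda\}=p^\nu\Z$, with one exception: if
$p=2$ and $P=\phi_b^e$ with $b\geq 1$ and $e\geq 3$, then $\nu=b$ and the set
is $2^{b-1}\Z$. In all cases $\nu\geq k-1$ for each $k$ with $e_k\geq 2$.
\end{theorem}

\noindent{\bf Proof:}
The order of $\sigma$ is a power of $p$. So the set in question is $p^v\Z$ for
the least $v\geq 0$ with $\sigma^{p^v}\in\Lambda$. If $\beta=0$, then
$\sigma=y$ and $\nu=0$. Suppose $\beta>0$. Let $b$ be the largest index with
$e_b\geq 2$. Put $P_\red:=\prod_{k\in K}\phi_k$ and $B:=P/P_\red$, so that
$\deg B=\beta$. We call $P$ {\it special} if $p=2$, $b\geq 1$ and $K=\{b\}$.

\medskip
{\bf Step 1,} $\sigma^{p^v}\in\Lambda$ implies $v\geq b$, or $v\geq b-1$ if
$P$ is special: We may assume $b\geq 1$. Represent $\sigma^{p^v}$ by
$u=y^{p^v}+P_\red\, g$ with $g\in\Z_{(p)}[y]$. Let $\zeta$ be a zero of
$\phi_b$. A power of $u$ is $1$ modulo $\phi_b^2$, so $u'(\zeta)=0$. This says
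\begin{equation}\label{3.1}
p^v\zeta^{p^v-1}=-g(\zeta)\,\phi_b'(\zeta)\prod_{k\in K-\{b\}}\phi_k(\zeta).
\end{equation}
Use the valuation on $\Q(\zeta)$ which gives $p$ the value $1$.
Differentiating $(y^{p^{b-1}}-1)\phi_b=y^{p^b}-1$ shows that $\phi_b'(\zeta)$
has the value $b-\frac1{p-1}$. Each $\phi_k(\zeta)$ in \eqref{3.1} has a
positive value. So $v\geq b-\frac1{p-1}$, with strict inequality if
$|K|\geq 2$. The claim follows.

If $P$ is special, then $\sigma^{2^{b-1}}=-1\in\Lambda$, so the least $v$ is
$b-1$. For $e_b=2$ one finds $w=b-1$, $t=1$ and $\nu=b-1$. For $e_b\geq 3$ one
finds $w>b$ and $\nu=b$. This proves the theorem for special $P$. From now on
$P$ is not special.

\medskip
{\bf Step 2,} $\nu\geq b$: This is clear if $t=0$, and also if $t\geq 1$ and
$w\geq b$. If $w<b$, then
$$p^w\leq p^{b-1}\leq d_b\leq\beta\leq\sum_{k\leq w,\ k\notin K}d_k\leq p^w.$$
Equality everywhere means that $p=2$, that $w=b-1$, and that no $k\leq w$ is
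in $K$. Then $t=|K|\geq 2$ and $\nu=b-2+t\geq b$.

\medskip
{\bf Step 3,} reduction to theorem \ref{t2.2}: Let $v\geq b$. Define
$$A:=\prod_{k\leq v,\ k\notin K}\phi_k,\qquad
D:=\prod_{k\leq v,\ k\in K}\phi_k,\qquad
F:=\prod_{k>v,\ k\in K}\phi_k,$$
and let $t_v$ be the number of factors of $F$. Then $P=BDF$ and
$y^{p^v}-1=AD$. By lemma \ref{t3.1}, $\sigma^{p^v}$ is $1$ modulo $BD$ and
$y^{p^v}$ modulo $F$. So it is in $\Lambda$ if and only if some
$g\in\Z_{(p)}[y]$ satisfies $1+BDg\equiv y^{p^v}\bmod F$. The polynomials $D$
and $F$ are monic without common zero, so $D$ can be cancelled. The condition
becomes $A\in(B,F)$. We claim that
\begin{equation}\label{3.2}
A\in(B,F)\iff A\in(B,p^{t_v}).
\end{equation}
This is trivial for $t_v=0$. Let $t_v\geq 1$. Because of $\phi_b\mid D$, we
have $\deg A<p^v\leq d_k$ for all $k>v$. In particular $\deg A<\deg F$.
Reduction modulo $p$ shows that each side of \eqref{3.2} implies
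$\beta\leq\deg A$. But if $\beta\leq\deg A$, then lemma \ref{t2.1} applies to
each factor of $F$ and gives $(B,F)=(B,p^{t_v})$. This proves \eqref{3.2}.

By theorem \ref{t2.2} and the definition of $w$, we obtain for $v\geq b$
\begin{equation}\label{3.3}
\sigma^{p^v}\in\Lambda\iff
t_v\leq|\{k\,|\,w\leq k\leq v,\ k\notin K\}|.
\end{equation}

{\bf Step 4,} solution of the inequality in \eqref{3.3}: For $v<w$ it says
$t_v=0$, that is, $v\geq\max K$. For $v\geq w$ its right hand side is
$(v-w+1)-(t-t_v)$, because $w\notin K$. Then it says $v\geq w+t-1$.

If $t=0$, then $\max K<w$, and the inequality holds exactly for $v\geq\max K$.
If $t\geq 1$, then $\max K>w$, and it holds exactly for $v\geq w+t-1$. So it
holds exactly for $v\geq\nu$. Together with the steps 1 and 2, this proves the
theorem.
\hfill$\Box$

\section{The automorphisms of finite order on the chains}\label{c4}

\noindent
This section proves theorem \ref{t1.2} (a). Lemma \ref{t4.1} is due to
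Hertling. It is the case $M=\gamma$ of \cite[Theorem 1.2]{He18}. The short
proof follows the idea of \cite[Theorem 3.4]{He18}.

\begin{lemma}\label{t4.1}
Let $\gamma$ be a $p$-chain. Let $g\in\Z[x]$ be such that $g(\lambda)$ is a
root of unity whenever $\ord\lambda\in\gamma$. Then there are
$\varepsilon\in\{\pm 1\}$ and $k\in\Z$ with $g(\lambda)=\varepsilon\lambda^k$
for all these $\lambda$.
\end{lemma}

\noindent{\bf Proof:}
Let $\eta$ be a root of unity and $j\geq 2$ an integer such that $(\eta-1)/j$
is an algebraic integer. Taking the norm shows $\eta=1$ if $j\geq 3$, and
$\eta=\pm 1$ if $j=2$.

Let $m_1>m_2>\dots$ be the elements of $\gamma$. For $i<j$, the polynomial
$\Phi_{m_i}$ is a power of $\Phi_{m_j}$ modulo $p$. So
$\Phi_{m_i}(\lambda)\in p\Z[\lambda]$ if $\ord\lambda=m_j$. After multiplying
$g$ by some $\pm x^k$, we have $\Phi_{m_1}\mid g-1$. Then
$g(\lambda)\equiv 1\bmod p$ for $\ord\lambda\in\gamma-\{m_1\}$. This finishes
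the proof if $p\geq 3$ or $|\gamma|=1$.

Otherwise $p=2$ and $g\equiv\pm 1\bmod\Phi_{m_2}$. The polynomial
$-x^{m_1/2}$ is $1$ modulo $\Phi_{m_1}$ and $-1$ modulo $\Phi_{m_2}$. So we
can assume $\Phi_{m_1}\Phi_{m_2}\mid g-1$. For the remaining $\lambda$ we get
$g(\lambda)\equiv 1\bmod 4$, and therefore $g(\lambda)=1$.
\hfill$\Box$

\begin{lemma}\label{t4.2}
Let $p$ be a prime number.

(a) $R_{(p)}=\prod_\gamma\Z_{(p)}[x]/(f_\gamma)$, where $\gamma$ runs through
the $p$-chains.

(b) Let $\gamma=\{p^ka\,|\,k\in K\}$ be a $p$-chain with $p\nmid a$. Put
$P:=\prod_{k\in K}\phi_k^{\psi(p^ka)}$, and define $\Lambda$ and $\sigma$ as in
section \ref{c3}. The image of $x_s^j$ in $\Q[x]/(f_\gamma)$ lies in
$\Z_{(p)}[x]/(f_\gamma)$ if and only if $\sigma^j\in\Lambda$.
\end{lemma}

\noindent{\bf Proof:}
(a) Modulo $p$, the polynomial $f_\gamma$ is a power of $\Phi_a$. So the
$f_\gamma$ are pairwise coprime modulo $p$, and their resultants are units in
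$\Z_{(p)}$. The Chinese remainder theorem applies.

\medskip
(b) Let $W$ be the discrete valuation ring obtained by adjoining the $a$-th
roots of unity to $\Z_p$. Over $W$ one has
$f_\gamma=\prod_\omega\omega^{\deg P}P(x/\omega)$, where $\omega$ runs through
the roots of unity of order $a$. Over the residue field the factors are powers
of $x-\omega$, so they are pairwise coprime. Therefore
$$W[x]/(f_\gamma)\cong\prod_\omega W[y]/(P),\qquad x\mapsto(\omega y)_\omega.$$
After inverting $p$, the element $x_s$ is mapped to $(\omega\sigma)_\omega$.
Indeed, both have finite order, and their quotient is unipotent. As the
$\omega$ are units in $W$ and $W\cap\Q=\Z_{(p)}$, the claim follows.
\hfill$\Box$

\bigskip
\noindent{\bf Proof of theorem \ref{t1.2} (a):}
The first statement is part of lemma \ref{t3.1}. By lemma \ref{t4.1}, an
element of $\Gamma(f)$ satisfies \eqref{1.5} on each chain, for some
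$\varepsilon$ and some $k\in\Z$.

Let now $u$ be any function which satisfies \eqref{1.5} on each chain for some
$\varepsilon$ and some $k\in\Z$. By lemma \ref{t3.1} it defines an element $u$
of finite order in $R_\Q^*$, whose image in $\Q[x]/(f_\gamma)$ is
$\varepsilon x_s^k$. It lies in $\Gamma(f)$ if and only if it lies in
$R_{(p)}$ for all $p$. By lemma \ref{t4.2} and theorem \ref{t3.2}, this means
$p^{\nu(\gamma,p)}\mid k$ for all $p$ and all $p$-chains $\gamma$, apart from
the exception in theorem \ref{t3.2}.

In the exceptional case $p=2$, $\gamma=\{m\}$ and $\nu(\gamma,2)=l(m,2)=b$,
and the condition is $2^{b-1}\mid k$. But $(\varepsilon,k)$ and
$(-\varepsilon,k+m/2)$ give the same function on $\gamma$. So here too the
condition holds if and only if $k$ can be chosen in $2^b\Z$.
\hfill$\Box$

\section{The Sylow subgroups}\label{c5}

\noindent
This section proves the parts (b) and (c) of theorem \ref{t1.2}. The idea is to
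expand the exponents in \eqref{1.5} into $p$-adic digits. The prime number $p$
is fixed.

\begin{lemma}\label{t5.1}
A function $u$ belongs to $\Gamma(f)_p$ if and only if for each prime number
$q$ and each $q$-chain $\gamma$ there are $\varepsilon\in\{\pm 1\}$ and
$k\in\Z$ with
\begin{equation}\label{5.1}
u(\lambda)=\varepsilon\lambda_p^k\qquad\textup{for }\ord\lambda\in\gamma,
\end{equation}
such that $\varepsilon=1$ if $p\geq 3$, and $p^{\nu(\gamma,p)}\mid k$ if
$q=p$.
\end{lemma}

\noindent{\bf Proof:}
For $u\in\Gamma(f)_p$, take the $p$-primary parts in \eqref{1.5}. Conversely,
given \eqref{5.1}, choose $k'\equiv k\bmod p^{l(M,p)}$ which is divisible by
$\lcm(M)/p^{l(M,p)}$. Then $\lambda_p^k=\lambda^{k'}$. Also
$q^{\nu(\gamma,q)}\mid k'$, because $\nu(\gamma,q)\leq l(M,q)$. So theorem
\ref{t1.2} (a) applies.
\hfill$\Box$

\bigskip
For $m\in M$ and $1\leq l\leq l(m,p)$, let $N_l(m)$ be the $p$-node $(l,C)$
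with $m\in C$. Given digits $z(N)\in\{0,\dots,p-1\}$ for all $p$-nodes $N$,
put $u_z:=\prod_Nu_N^{z(N)}$. Then
\begin{equation}\label{5.2}
u_z(\lambda)=\lambda_p^{k(m)}\quad\textup{for }\ord\lambda=m,\qquad
k(m)=\sum_{l=1}^{l(m,p)}z(N_l(m))\,p^{l-1}.
\end{equation}
So $u_z$ determines $z$. Moreover $u_z^{p^i}=1$ if and only if
$z(N_l(m))=0$ for all $m$ and all $l\leq l(m,p)-i$. That is,
\begin{equation}\label{5.3}
u_z^{p^i}=1\iff z(N)=0\textup{ for all }N\textup{ with }\hgt N>i.
\end{equation}
Finally, $p^{\rk(p^i)}$ is the number of solutions of $u^{p^i}=1$ in
$\Gamma(f)$ divided by the number of solutions of $u^{p^{i-1}}=1$.

\bigskip
\noindent{\bf Proof of theorem \ref{t1.2} (b):}
Let $p\geq 3$. Each element of $\Gamma(f)_p$ can be written uniquely as
$$u(\lambda)=\lambda_p^{k(m)}\quad\textup{for }\ord\lambda=m,\qquad
k(m)=\sum_{l=1}^{l(m,p)}\alpha_l(m)p^{l-1},$$
with digits $0\leq\alpha_l(m)<p$. We translate lemma \ref{t5.1} for a function
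of this form.

On a $q$-chain with $q\neq p$, the number $l(m,p)$ is constant, and
\eqref{5.1} says that each $\alpha_l$ is constant. On a $p$-chain $\gamma$,
the condition says that each $\alpha_l$ is constant on the elements of $\gamma$
for which it is defined, and that it vanishes there if $l\leq\nu(\gamma,p)$.

Together, these conditions say that $\alpha_l$ is constant on $C$ for each
$p$-node $(l,C)$, and that the constant is $0$ if the node is not free. So
$\Gamma(f)_p$ consists of the $u_z$ with $z$ supported on the free nodes. Now
\eqref{1.6} follows from \eqref{5.3}.
\hfill$\Box$

\bigskip
\noindent{\bf Proof of theorem \ref{t1.2} (c):}
Each element of $\Gamma(f)_2$ can be written uniquely as
\begin{equation}\label{5.4}
u(\lambda)=(-1)^{s(m)}\lambda_2^{k(m)}\quad\textup{for }\ord\lambda=m,\qquad
k(m)=\sum_{l=2}^{l(m,2)}\alpha_l(m)2^{l-2},
\end{equation}
with $s(m),\alpha_l(m)\in\{0,1\}$. Put $\alpha_1(m):=0$ for even $m$. Again we
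translate lemma \ref{t5.1} for a function of this form. On a $q$-chain with
$q\geq 3$, it says that $s$ and all $\alpha_l$ are constant.

Consider a $2$-chain $\gamma$, and put $L:=l(\gamma,2)$ and
$\nu:=\nu(\gamma,2)$. In \eqref{5.1} write $\varepsilon=(-1)^\delta$ and
$$k\equiv\sum_{l=2}^{L+1}\kappa_l2^{l-2}\bmod 2^L,\qquad
\kappa_l\in\{0,1\},\qquad\kappa_1:=0.$$
Then $2^\nu\mid k$ means $\kappa_l=0$ for $l\leq\nu+1$. For even
$m=\ord\lambda$ one has $\lambda_2^{2^{l(m,2)-1}}=-1$. So \eqref{5.1} is
equivalent to the following equations in $\F_2$ for all $m\in\gamma$:
\begin{align}
\alpha_l(m)&=\kappa_l\qquad\textup{for }1\leq l\leq l(m,2),\label{5.5}\\
s(m)+\kappa_{l(m,2)+1}&=\delta.\label{5.6}
\end{align}

The equations \eqref{5.5} for all $2$-chains, together with the conditions on
the $\alpha_l$ from the other chains, say that $\alpha_l(m)=z(N_l(m))$ for a
map $z$ on the $2$-nodes which is supported on the free nodes.

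Given this, \eqref{5.6} reads $s(m)+z^+(m)=\delta$ for $m\neq\max\gamma$. The
digit $\kappa_{L+1}$ occurs only in \eqref{5.6} for $m=\max\gamma$. If $\gamma$
is not rigid, then $\nu<L$, so this digit can be chosen freely and the equation
is no restriction. If $\gamma$ is rigid, then $\kappa_{L+1}=0$, so the equation
is again $s(m)+z^+(m)=\delta$. Eliminating $\delta$, we find that the remaining
conditions are, for each edge $(m_1,m_2)$ of $\GG^*(f)$,
\begin{equation}\label{5.7}
s(m_1)+s(m_2)=\begin{cases}z^+(m_1)+z^+(m_2)&\textup{for a $2$-edge},\\
0&\textup{for any other edge}.\end{cases}
\end{equation}

For given $z$, the system \eqref{5.7} has a solution $s$ if and only if the
right hand sides add up to $0$ along each cycle, that is, if and only if
$z\in Z$. Then it has $2^c$ solutions, where $c$ is the number of components of
$\GG^*(f)$.

Comparing \eqref{5.4} with \eqref{5.2} gives $u^2=u_z$. This proves the
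descriptions of the squares and of the elements with $u^2=1$. By \eqref{5.3},
the equation $u^{2^{i+1}}=1$ has $2^{c+\dim Z_i}$ solutions for each $i\geq 0$.
As $Z_0=0$, this gives \eqref{1.7} and \eqref{1.8}.
\hfill$\Box$

\section{The binary codes which occur}\label{c6}

\noindent
Let $f$ be squarefree with $l(M,2)=2$. The free $2$-nodes are the nodes
$(2,C)$, and they have height $1$. So $Z$ is a linear code whose coordinates
are indexed by them, and $\rk(4)=\dim Z$. The code contains the all-ones
vector, which comes from the $2$-primary part of $h$. There is no other
restriction.

\begin{theorem}\label{t6.1}
Let $I$ be a finite nonempty set, and let $Y\subset\F_2^I$ be a subspace which
contains $(1,\dots,1)$. Then there is a squarefree $f$ with $l(M,2)=2$, and a
bijection between its free $2$-nodes and $I$, such that $Z=Y$.
\end{theorem}

\noindent{\bf Proof:}
Choose a basis of the space of linear equations for $Y$. Each equation in it
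has the form $z_{i_1}+\dots+z_{i_{2k}}=0$ with distinct indices and an even
number of terms.

For each such equation choose new odd prime numbers $q_1,\dots,q_{2k}$, and
give $q_j$ the colour $i_j$. Link $q_{2j-1}$ with $q_{2j}$ at level $0$, and
link $q_{2j}$ with $q_{2j+1}$ at level $1$, the indices being taken modulo
$2k$. For each $i\in I$ choose one further odd prime number with the colour
$i$. Link any two different prime numbers of the same colour at level $2$. Let
$M$ consist of the numbers $q,2q,4q$ for all chosen $q$, and of the numbers
$2^eqq'$ for all $q,q'$ which are linked at level $e$.

The edges for odd prime numbers join $2^eqq'$ to $2^eq$ and $2^eq'$. So the
free $2$-nodes correspond to the colours. No pair is linked at all three
levels. Therefore the only $2$-edges in $\GG^*(f)$ are the edges $(2q,q)$.
Such an edge contributes $z_i$ to \eqref{1.4}, where $i$ is the colour of $q$.

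The multiples of $4$ are not connected in $\GG^*(f)$ to the other vertices, and
the cycles among them impose no condition. The rest of $\GG^*(f)$ is a disjoint
union of one single edge for each colour and one cycle for each equation. This
cycle has the $2$-edges $(2q_j,q_j)$ for $j=1,\dots,2k$, so \eqref{1.4} is the
given equation.
\hfill$\Box$

\section{The automorphisms which respect the bilinear form}\label{c7}

\noindent
This section proves theorem \ref{t1.3}. Identify $H$ with $R$, and extend $S$
to $R_\Q$. Let $u\mapsto\bar u$ be the involution of $R$ and of $R_\Q$ with
$\bar x=x^{-1}$. It preserves each ideal of $R_\Q$, since each divisor of $f$
is reciprocal up to the sign. For $u\in R_\Q^*$ of finite order, lemma
\ref{t3.1} gives $u\bar u=1$.

Because $S$ is $h$-invariant, $S(a,b)=\ell(a\bar b)$ for the linear form
$\ell:=S(\,\cdot\,,1)$. Let $J$ be the largest ideal of $R_\Q$ in the kernel of
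$\ell$. It is the left and the right radical of $S$, and
\begin{equation}\label{7.1}
u\textup{ respects }S\iff u\bar u-1\in J.
\end{equation}
Write $R_\Q=\prod_{m\in M}R_m$ with $R_m:=\Q[x]/(\Phi_m^{\psi(m)})$. These
factors are orthogonal for $S$. The component of $J$ in $R_m$ is $0$ for
$m\geq 3$, and it is $(\Phi_m^{\rho(m)})$ for $m\leq 2$. Let $\nn$ be the
nilradical of $R_\Q$, and put $\nn_S:=\{X\in\nn\,|\,X+\bar X\in J\}$.

\begin{lemma}\label{t7.1}
The unipotent elements of $\Aut(H,h,S)$ form a group isomorphic to $\Z^r$. The
unipotent elements of $\Aut(H,h)$ form a group isomorphic to
$\Z^{n-\deg f_\red}$.
\end{lemma}

\noindent{\bf Proof:}
Let $U$ be the first group. By \eqref{7.1}, the logarithm embeds $U$ into
$\nn_S$. The series for $\log$ and $\exp$ end before the $n$-th term, so
$$n!\,(\nn_S\cap R)\subset\log U\subset\tfrac1{n!}R.$$
Therefore $U$ is free abelian of rank $\dim\nn_S$. In the same way the second
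group is free abelian of rank $\dim\nn=n-\deg f_\red$.

It remains to show $\dim\nn_S=r$. In $R_m$, the subring $\Q[x_s]$ is the
$m$-th cyclotomic field, and $L:=\log(x/x_s)$ generates the maximal ideal. So
the nilpotent elements of $R_m$ are the sums
$X=\sum_{j=1}^{\psi(m)-1}c_jL^j$ with unique $c_j\in\Q[x_s]$. The involution is
complex conjugation on the $c_j$, and $\bar L=-L$.

For $m\geq 3$, the condition $X+\bar X\in J$ says $c_j+(-1)^j\bar c_j=0$ for
all $j$. This leaves $\varphi(m)/2$ dimensions for each $j$. For $m\leq 2$, it
says $c_j=0$ for the even $j$ with $2\leq j<\rho(m)$. The number of these $j$
is $\max(1,\lceil\rho(m)/2\rceil)-1$. Summing over $m$ gives \eqref{1.9}.
\hfill$\Box$

\bigskip
\noindent{\bf Proof of theorem \ref{t1.3}:}
(a) Let $u\in\Aut(H,h,S)$. For $\lambda\neq\pm 1$, \eqref{7.1} gives
$|u(\lambda)|=1$. For $\lambda=\pm 1$, the number $u(\lambda)$ is a unit in
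$\Z$. So all eigenvalues of $u$ are in $S^1$.

By Kronecker's theorem, an automorphism with eigenvalues in $S^1$ reduces
modulo $f_\red$ to an element of the finite group $\Gamma(f_\red)$. The
reduction is trivial exactly for the unipotent elements. By lemma \ref{t7.1},
both groups in (a) are finitely generated abelian groups of the stated ranks.
Both contain $\Gamma(f)$, since its elements satisfy $u\bar u=1$. So
$\Gamma(f)$ is their torsion subgroup.

\medskip
(b) Only the surjectivity remains. Let $g\in\Gamma(f_\red)$, and let
$u\in R_\Q^*$ be the element of finite order with the same eigenvalue function.
Put $\nn^-:=\{X\in\nn\,|\,\bar X=-X\}$. We look for $X\in\nn^-$ with
$u\exp X\in R$.

Let $\Sigma$ be a finite set of prime numbers which contains all $p\leq n$ and
all $p$ with $u\notin R_{(p)}$. Fix $p\in\Sigma$. By lemma \ref{t4.1}, on each
$p$-chain $\gamma$ the function $g$ has the form
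$\varepsilon_\gamma\lambda^{k_\gamma}$. By lemma \ref{t4.2} (a), there is
$u^{(p)}\in R_{(p)}$ with
$u^{(p)}\equiv\varepsilon_\gamma x^{k_\gamma}\bmod f_\gamma$ for all $\gamma$.
It satisfies $u^{(p)}\overline{u^{(p)}}=1$ and has the eigenvalue function $g$.
So $u^{(p)}=u\exp X_p$ with $X_p\in\nn^-$.

Apply the Chinese remainder theorem to the coordinates in a $\Z$-basis of
$\nn^-\cap R$. It gives $X\in\nn^-$ with
$$X-X_p\in n!\,R_{(p)}\quad\textup{for }p\in\Sigma,\qquad
X\in R_{(p)}\quad\textup{for }p\notin\Sigma.$$
Put $\tilde u:=u\exp X$. For $p\in\Sigma$ we have
$\tilde u=u^{(p)}\exp(X-X_p)\in R_{(p)}$. For $p\notin\Sigma$ both $u$ and
$\exp X$ are in $R_{(p)}$. So $\tilde u\in R$. As
$\tilde u\,\overline{\tilde u}=1$, it is a unit of $R$ and respects $S$. It
reduces to $g$.

\medskip
(c) The summand of $m$ in \eqref{1.9} is $0$ if $\psi(m)=1$, and it is
positive otherwise. It is $1$ exactly in the cases listed in (i). So (i) means
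$r=1$. By \eqref{1.7}, (ii) means that $\Gamma(f)_2$ is cyclic. By \eqref{1.6}
and remark \ref{t1.4} (ii), (iii) means that $\Gamma(f)_p$ is trivial for all
$p\geq 3$. As $\{\pm h^k\}\cong\Z\times\Z/2$, the three conditions are
necessary.

Conversely, suppose that they hold. Then $\Gamma(f)$ is a cyclic $2$-group
which contains $-1$. Let $\lambda$ have the order $m_0$, and let $\gamma$ be
the $2$-chain of $m_0$. By theorem \ref{t3.2},
$\nu(\gamma,2)\geq l(m_0,2)-1$. So by \eqref{1.5}, $u(\lambda)^2$ has odd order
for each $u\in\Gamma(f)$. Hence $-1$ is not a square in $\Gamma(f)$, and
$\Gamma(f)=\{\pm 1\}$. By (a), $\Aut(H,h,S)\cong\Z\times\{\pm 1\}$.

Because $\Phi_{m_0}^2\mid f$, the derivative $u'(\lambda)$ is defined for
$u\in R$. The map
$$\theta:\Aut(H,h,S)\to(\Z[\lambda],+),\qquad
\theta(u):=\lambda\,u'(\lambda)/u(\lambda),$$
is a homomorphism with $\theta(h)=1$. Its image is torsion free, so it is
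infinite cyclic, and its kernel is $\{\pm 1\}$. The image contains $1$, so it
lies in $\Q\cap\Z[\lambda]=\Z$. Therefore it is generated by $\theta(h)$, and
$\Aut(H,h,S)=\{\pm h^k\,|\,k\in\Z\}$.
\hfill$\Box$

\end{document}
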